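\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\NB}{\mathrm{NB}}

\begin{document}

\title[Turning points for Macdonald weights]{Turning point processes in Macdonald plane partitions with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slices next to the vertical boundary of a random plane partition with Macdonald parameters $q,t$ and slice weights which need not be periodic. We obtain their joint law up to an error that vanishes in total variation. The processes at different turning points are independent. Each is a GUE-corners process, a Gaussian $\beta$-corners process, or a Heckman--Opdam process lying between the two, decorated by independent $q$-negative binomial displacements. For periodic weights we give a necessary and sufficient condition for the GUE-corners limit, in which $(q,t)\in[0,1)^2$ may depend on the mesh in any way.
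\end{abstract}

\maketitle

\section{Introduction}

A plane partition in an $\infty\times d$ box is a finitely supported array $\pi=(\pi_{i,j})_{i\ge1,\,1\le j\le d}$ of non-negative integers which weakly decreases along rows and columns. Its diagonal slices $\pi(m)=(\pi_{i,i+m})_i$ are interlacing Young diagrams,
$$\cdots\prec\pi(-1)\prec\pi(0)\succ\pi(1)\succ\dots\succ\pi(d)=\varnothing .$$
Given weights $v_m>0$ and parameters $q,t\in[0,1)$, consider the measure
\begin{equation}\label{eq:model}
\PP(\pi)\propto\prod_{m<d}v_m^{|\pi(m)|}\prod_{m\le0}\varphi_{\pi(m)/\pi(m-1)}\prod_{0\le m<d}\psi_{\pi(m)/\pi(m+1)},
\end{equation}
where $\psi$ and $\varphi$ are the branching coefficients of the Macdonald polynomials $P_\lambda$ and $Q_\lambda$ \cite[Chapter VI]{Mac}. These weights go back to Vuleti\'c \cite{V}, and \eqref{eq:model} is a Macdonald process in the sense of Borodin and Corwin \cite{BC}. When $q=t$ the coefficients equal $1$ and we get the volume measure with inhomogeneous weights.

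Viewed as a lozenge tiling, a large plane partition has a liquid region which touches the boundary at turning points. Okounkov and Reshetikhin \cite{OR} found the GUE-corners process there for the homogeneous volume measure, and argued that it should be universal. For uniform tilings see \cite{JN} and, for general domains, \cite{AG}. Mkrtchyan \cite{M2,M} considered $q=t$ with periodic weights. He showed that the boundary then carries several turning points and computed the limiting correlation kernel at each one. On suitably chosen slices it is the GUE-corners kernel. Li \cite{L} obtained independent GUE-corners processes on rail-yard graphs whose distinct weights have exponentially large ratios. Berggren and Bradinoff \cite{BB} found a marked GUE-corners process in doubly periodic Aztec diamonds. All these models are determinantal.

For $q\ne t$, Ahn \cite{A} obtained the limit shape and the global fluctuations with periodic weights as $q,t\to1$, and Dimitrov \cite{D} studied the edge when $q=0$. The Gaussian $\beta$-corners process is known to be a limit of Jack processes with equal variables and Plancherel specialization \cite{GS}, and of orbital beta processes \cite{C}.

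In this paper we extend the turning point theorem of \cite{M} to Macdonald weights, and we drop periodicity. We treat all turning points jointly, and resolve the microscopic differences between slices which agree on the scale of the fluctuations. The limit is not always the GUE-corners process. For the weights of \cite{M} we determine exactly when it is.

We do not use a correlation kernel, and we prove convergence of laws rather than of kernels. As in \cite{OR,G}, the limit is identified from a Gibbs property together with the law of the increments of the slice sums. The main work is to control the Gibbs measures uniformly in the top row and in $q,t$. One of our two estimates is an induction on the branching rule, similar in spirit to the estimates of spherical functions by Graczyk and Sawyer \cite{GrS}.

\section{Notation and summary of the results}

\textbf{The boundary:} Let $\lambda^i=\pi(d-i)$, a vector with $i$ entries, and let $w_i=|\lambda^i|-|\lambda^{i-1}|$. Up to a deterministic shift, the $\lambda^i_j$ are the heights of the horizontal lozenges on the $i$'th slice from the boundary. Put
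$$x_i=v_0v_1\cdots v_{d-i},\qquad y_j=v_{-1}\cdots v_{-j}\quad(j\ge0),\qquad H(x)=\prod_{j\ge0}\frac{(txy_j;q)_\infty}{(xy_j;q)_\infty}.$$
We assume $\sum y_j<\infty$ and $x_iy_*<1$, where $y_*=\max y_j$, so that the partition function is finite. By the skew Cauchy identity, the first $n$ slices have law
\begin{equation}\label{eq:law}
\PP^x(\lambda^1\prec\dots\prec\lambda^n)=Q_{\lambda^n}(y)\prod_{i=1}^n\frac{\psi_{\lambda^i/\lambda^{i-1}}\,x_i^{w_i}}{H(x_i)}.
\end{equation}
We only use \eqref{eq:law}. These laws are consistent in $n$ and do not change under $(x,y)\mapsto(ux,y/u)$. The branching rule, the Cauchy identity and the symmetry of $P_\lambda$ give the following.
\begin{itemize}
\item[(P1)] Given the top row $\lambda^n=\lambda$, the array has law $\PP^x_\lambda=P_\lambda(x)^{-1}\prod_i\psi_{\lambda^i/\lambda^{i-1}}x_i^{w_i}$.
\item[(P2)] The $w_i$ are independent, with $\EE u^{w_i}=H(ux_i)/H(x_i)$.
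\item[(P3)] Permuting the $x_i$ changes the law of $(\lambda^n,w_1,\dots,w_n)$ only by permuting the $w_i$.
\end{itemize}
With $\partial=x\frac{d}{dx}$, set $M(x)=\partial\ln H(x)$ and $\sigma(x)^2=\partial^2\ln H(x)$. At $x=x_i$ these are the mean and the variance of $w_i$. Both increase with $x$.

\textbf{Weights:} The number $n$ is fixed. All other parameters may depend on a parameter $r$, which tends to $0$ along a sequence. Fix a surjection $i\mapsto c(i)$ from $\{1,\dots,n\}$ to $\{1,\dots,l\}$, and call $c(i)$ the \emph{type} of $i$. We assume that there are $\xi_1>\dots>\xi_l>0$ such that, with $M_c=M(\xi_c)$ and $\sigma_c=\sigma(\xi_c)$,
\begin{itemize}
\item[(W1)] $\sigma_c(1-\xi_cy_*)\to\infty$ for every $c$;
\item[(W2)] $\sigma_{c(i)}\ln(x_i/\xi_{c(i)})\to b_i\in\mathbb R$, and $\sigma_{c+1}(1-\xi_{c+1}/\xi_c)\to\infty$ for $c<l$.
\end{itemize}
Condition (W1) gives a central limit theorem for the $w_i$, while (W2) only selects a subsequence (see Remark \ref{rem:W}). Each type will produce one turning point.

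\textbf{The Macdonald parameters:} Let
$$\vartheta=\frac{1-t}{1-q},\qquad R=\frac1{1-t}+\frac{\ln(2+\vartheta)}{1-q}.$$
We consider two regimes:
\begin{itemize}
\item[(I)] $\vartheta\to\theta\in(0,\infty)$ and $\sigma_c(1-q)\to\kappa_c\in[0,\infty]$ for every $c$;
\item[(II)] $\sigma_c/R\to\infty$ for every $c$. Here $\vartheta$ is arbitrary, and we put $\kappa_c=\infty$.
\end{itemize}
Let $R_0=1$ in regime (I) and $R_0=R$ in regime (II). In both, $R_0=o(\sigma_c)$.

\textbf{Coordinates:} Cut $\lambda^i$ into consecutive blocks $\lambda^{i,1},\dots,\lambda^{i,l}$, where $\lambda^{i,c}$ has $\#\{m\le i:c(m)=c\}$ entries. We say that these entries have type $c$. If $i_1<\dots<i_{n_c}$ are the indices of type $c$, let
$$X^{c,m}=\lambda^{i_m,c},\qquad \hat X^c=\Big(\frac{X^{c,m}_j+\zeta^{c,m}_j-M_c}{\sigma_c}\Big)_{1\le j\le m\le n_c},\qquad b^c=(b_{i_1},\dots,b_{i_{n_c}}).$$
The $\zeta$'s are independent uniform variables on $[0,1)$, added so that $\hat X^c$ has a density. For $c\ne c(i)$ define the displacements
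$$Z^{i,c}=\begin{cases}\lambda^{i,c}-\lambda^{i-1,c},&c<c(i),\\ \lambda^{i-1,c}-\lambda^{i,c},&c>c(i).\end{cases}$$
Their entries are non-negative by interlacing. The $X$'s and $Z$'s determine $\lambda^1,\dots,\lambda^n$.

\textbf{The limiting processes:} For $\theta>0$ and $0\le\kappa<\infty$ put
$$\omega(u)=\begin{cases}u^{\theta-1},&\kappa=0,\\(1-e^{-\kappa u})^{\theta-1},&\kappa>0,\end{cases}\qquad
\Delta(\ell)=\begin{cases}\prod_{i<j}(\ell_i-\ell_j),&\kappa=0,\\ \prod_{i<j}\sinh\frac{\kappa(\ell_i-\ell_j)}2,&\kappa>0.\end{cases}$$
If $\kappa=\infty$ or $\theta=1$, we use instead the definitions for $(\theta,\kappa)=(1,0)$, so that $\omega=1$. For a real interlacing array $\boldsymbol\ell=(\ell^1\prec\dots\prec\ell^n)$ let $w_i=|\ell^i|-|\ell^{i-1}|$, where $|\cdot|$ again denotes the sum of the entries, and let
$$\Psi(\boldsymbol\ell)=\prod_{m=2}^n\frac{\prod_{i,j}\omega(|\ell^m_i-\ell^{m-1}_j|)}{\prod_{i<j}\omega(\ell^m_i-\ell^m_j)\prod_{i<j}\omega(\ell^{m-1}_i-\ell^{m-1}_j)}.$$
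For $b\in\mathbb R^n$, denote by $\mathcal C^{\theta,\kappa}_b$ the law with density proportional to
\begin{equation}\label{eq:corners}
\rho(\ell^n)\,\Delta(\ell^n)^\theta\,\Psi(\boldsymbol\ell)\,e^{\langle b,w\rangle}.
\end{equation}
Here $\rho(\ell)\propto e^{-\|\ell\|^2/2}$ if $\kappa=0$, and otherwise $\rho$ is the Heckman--Opdam heat kernel \eqref{eq:heat}. For $\kappa=0$ and $b=0$ this is the Gaussian $\beta$-corners process with $\beta=2\theta$. The vector $b$ is a drift (compare \cite{PX}). For $\kappa=\infty$ or $\theta=1$ we get the GUE-corners process with drift $b$.

Finally, let $\NB(z)$ be the law on $h\in\mathbb Z_{\ge0}$ with weights proportional to $\frac{(t;q)_h}{(q;q)_h}z^h$, and let $z_{c,c'}=\min(\xi_c/\xi_{c'},\xi_{c'}/\xi_c)$.

\textbf{Main results:} Theorem \ref{thm:main} says that in either regime, up to $o(1)$ in total variation, the arrays $\hat X^c$ and all the entries of the $Z^{i,c}$ are independent, with laws $\mathcal C^{\theta,\kappa_c}_{b^c}$ and $\NB(z_{c,c(i)})$. Theorem \ref{thm:iff} says that for the periodic weights of \cite{M}, with mesh $r$, the GUE-corners limit holds if and only if
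$$\min\big(|\vartheta-1|,\ R\sqrt{r/\vartheta}\,\big)\to0 .$$
In particular it holds for every fixed $(q,t)$. For $t=q^\theta$ with $1-q\ll\sqrt r$, which includes the scaling $1-q\asymp r$ of \cite{A}, we obtain independent Gaussian $\beta$-corners processes.

Below, $C$ denotes positive constants that do not depend on $r$ or on the top row. We write $O_P$ and $o_P$ for bounds in probability.

\section{The branching coefficients and the slice sums}

Let $f(u)=(tu;q)_\infty/(qu;q)_\infty$ and $a_s(h)=f(1)/f(q^ht^s)$, with $0^0=1$. Write $a=a_0$, so that $a(h)=(t;q)_h/(q;q)_h$ for integer $h$. For $\mu\prec\lambda$ with $n-1$ and $n$ entries we have \cite{Mac,BC}
\begin{equation}\label{eq:psi}
\psi_{\lambda/\mu}=\prod_{1\le i\le j<n}\frac{a_{j-i}(\lambda_i-\mu_j)\,a_{j-i}(\mu_i-\lambda_{j+1})}{a_{j-i}(\mu_i-\mu_j)\,a_{j-i}(\lambda_i-\lambda_{j+1})}.
\end{equation}
Thus every pair of entries contributes one factor. The product depends only on the \emph{spacings} $h_j=\lambda_j-\mu_j$ and $h'_j=\mu_j-\lambda_{j+1}$. It is invariant under the reflection $h_j\leftrightarrow h'_{n-j}$.

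\subsection{Monotonicity}

\begin{lemma}\label{lem:mono}
If $t\le q$, then $\psi_{\lambda/\mu}$ is non-decreasing in each spacing. If $t\ge q$, then
$$\prod_ja(h_j)\le\psi_{\lambda/\mu}\le\prod_j\frac{a(h_j)a(h'_j)}{a(h_j+h'_j)}.$$
\end{lemma}

\begin{proof}
We have $\ln f(u)=\sum_{p\ge1}e_pu^p$, where $e_p=\frac{q^p-t^p}{p(1-q^p)}$ has the sign of $q-t$. Hence $\ln\psi_{\lambda/\mu}=\sum_pe_pS(q^p,t^p)$, with
$$S(q,t)=\sum_i(1-q^{h_i})\tau_i,\qquad\tau_i=\sum_{j\ge i}t^{j-i}q^{\mu_i-\mu_j}(1-q^{h'_j}).$$
Now $\tau_{n-1}=1-q^{h'_{n-1}}$ and $\tau_i=1-q^{h'_i}(1-tq^{h_{i+1}}\tau_{i+1})$. By induction $1-q^{h'_i}\le\tau_i\le1$, and $\tau_i$ is non-decreasing in each $h'_j$. So $S$ is non-decreasing in each $h'_j$, and by reflection in each $h_j$. This gives the first claim. The second follows from the bounds on $\tau_i$, because
\[\ln a(h)=\sum_pe_p(1-q^{ph}),\qquad\ln\frac{a(h)a(h')}{a(h+h')}=\sum_pe_p(1-q^{ph})(1-q^{ph'}).\qedhere\]
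\end{proof}

\subsection{The asymptotics of a single factor}
For integers $u\ge0$ let $A(u)=\sum_{0\le h<u}a(h)$ and $\tilde A(u)=\sum_{0\le h<u}q^ha(h)$. Summing $(1-q^{h+1})a(h+1)=(1-tq^h)a(h)$ gives the first of the relations
\begin{equation}\label{eq:A}
\tilde A(u)=\frac{(1-q^u)a(u)}{1-t},\qquad \tilde A(u)\le A(u)\le\big(1+u(1-t)\big)\tilde A(u).
\end{equation}
The second follows, since $A(u)-\tilde A(u)=(1-t)\sum_{h<u}\tilde A(h)$. The first also shows that $(1-q^h)a(h)$, and hence $ha(h)$, is non-decreasing in the integer $h$.

In the next lemma and in Section \ref{sec:gibbs}, we assume $\sigma\to\infty$ and that (I) or (II) holds with $(\sigma,\kappa)$ in place of $(\sigma_c,\kappa_c)$.

\begin{lemma}\label{lem:a}
Fix $s\ge0$.
\begin{itemize}
\item[(i)] If $R_0\le h\le h'\le2h$, then $C^{-1}\le a_s(h')/a_s(h)\le C$. If $h/R_0\to\infty$ and $h'/h\to1$, then $a_s(h')/a(h)\to1$.
\item[(ii)] $a_s(\sigma u)/a(\sigma)\to\omega(u)/\omega(1)$, locally uniformly in $u>0$.
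\item[(iii)] $\lim_{\eta\to0}\limsup_{r\to0}A(\lceil\eta\sigma\rceil)/(\sigma a(\sigma))=0$.
\item[(iv)] If $\sigma(1-z)\to\infty$ and $Z$ has law $\NB(z)$, then $Z=o_P(\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
$$(\ln f)'(u)=(\vartheta-1)\sum_{i\ge0}\frac{(1-q)q^i}{(1-tuq^i)(1-uq^{i+1})}.$$
With $t$ replaced by $1$ the sum telescopes to $1/(1-u)$. Therefore the sum lies between $1/(1-tu)$ and $1/(1-u)$.

In regime (I), combine this with $q^h(1-t)/(1-q^h)\le\vartheta/h$. For $h'\ge h\ge1$ we get
$$\ln\frac{a_s(h)}{a(h)}=O(1/h),\qquad\ln\frac{a(h')}{a(h)}=(\vartheta-1)\big(1+O(1/h)\big)\ln\frac{1-q^{h'}}{1-q^h}.$$
The last logarithm lies between $0$ and $\ln(h'/h)$. In regime (II), for $h\ge R$ we have $q^h\le(2+\vartheta)^{-h/R}$, so
$$\Big|\ln\frac{a_s(h)}{f(1)}\Big|\le|\vartheta-1|\frac{q^h}{1-q^h}\le2^{1-h/R}.$$
These estimates give (i) and (ii).

By \eqref{eq:A}, $A(u)\le a(u)(u+\min(u/\vartheta,R))$. So the upper limit in (iii) is at most $C\eta\,\omega(\eta)$, which tends to $0$. Finally, (i) gives $\PP(Z=h)\le Cz^{\lfloor h/2\rfloor}\PP(Z=\lceil h/2\rceil)$ for $h\ge2R_0$. Hence $\PP(Z\ge\varepsilon\sigma)\le Cz^{\varepsilon\sigma/3}\to0$.
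\end{proof}

\subsection{The slice sums}
With $\vartheta_p=(1-t^p)/(1-q^p)$, we have
\begin{equation}\label{eq:cum}
\partial^m\ln H(x)=\sum_j\sum_{p\ge1}p^{m-1}\vartheta_p(xy_j)^p.
\end{equation}
The sequence $\vartheta_p/p$ is non-increasing, so Chebyshev's sum inequality gives
$$\frac{\sum_p p^2\vartheta_pu^p}{\sum_p p\vartheta_pu^p}\le\frac{\sum_p p^3u^p}{\sum_p p^2u^p}\le\frac3{1-u}.$$
Thus $0\le\partial\ln\sigma(x)^2\le3/(1-xy_*)$. By (W1), locally uniformly in $b\in\mathbb R$,
\begin{equation}\label{eq:clt}
\frac{\sigma(\xi_ce^{b/\sigma_c})}{\sigma_c}\to1,\qquad\ln\frac{H(\xi_ce^{b/\sigma_c})}{H(\xi_c)}-\frac{bM_c}{\sigma_c}\to\frac{b^2}2.
\end{equation}
This has three consequences. First, the variables $\hat w_i=(w_i-M_{c(i)})/\sigma_{c(i)}$ converge to independent normal variables with means $b_i$ and variance $1$. Second, if $x$ and $x'$ both satisfy (W2), with limits $b$ and $b'$, then
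\begin{equation}\label{eq:tilt}
\frac{d\PP^x}{d\PP^{x'}}=\exp\Big(\sum_i(b_i-b'_i+o(1))\hat w_i-\tfrac12\big(\|b\|^2-\|b'\|^2\big)+o(1)\Big),
\end{equation}
and this density is bounded in $L^2(\PP^{x'})$. Third, $M_c-M(\xi_ce^{-B/\sigma_c})\sim B\sigma_c$ for each $B>0$, so by (W2)
\begin{equation}\label{eq:sep}
(M_c-M_{c+1})/\sigma_c\to\infty .
\end{equation}

\begin{remark}\label{rem:W}
Suppose only that $\sigma(x_i)(1-x_iy_*)\to\infty$ for all $i$. Pass to a subsequence along which all the numbers $\min(\sigma(x_i),\sigma(x_j))\ln(x_i/x_j)$ converge in $[-\infty,\infty]$. By \eqref{eq:clt}, having a finite limit is an equivalence relation. Taking its classes as types, we get (W1) and (W2) along a further subsequence.

When $\vartheta\asymp1$, condition (W1) is also necessary for a variable with generating function $H(u\xi_c)/H(\xi_c)$ to be asymptotically normal. Indeed, normality forces $\sigma_c\to\infty$, and \eqref{eq:cum} is comparable to $\sum_jxy_j(1-xy_j)^{-m}$. If $\sigma_c(1-\xi_cy_*)$ stayed bounded, the normalized fourth moment would be bounded, and the normalized third moment would stay away from $0$.
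\end{remark}

\section{The array conditioned on its top row}\label{sec:gibbs}

For an array with top row $\lambda$ let
$$D_i=\sum_{j\le i}(\lambda_j-\lambda^i_j)=\sum_{j\le i}(\lambda_j-w_j).$$
All terms of the first sum are non-negative, $D_0=D_n=0$, and
\begin{equation}\label{eq:abel}
\prod_ix_i^{w_i}=\prod_ix_i^{\lambda_i}\prod_{i<n}(x_{i+1}/x_i)^{D_i}.
\end{equation}
We write $\PP_\lambda$ for $\PP^x_\lambda$ with all $x_i$ equal, and $h_j,h'_j$ for the spacings of the top two rows.

\subsection{Two uniform bounds}

\begin{proposition}\label{prop:bounds}
The following hold uniformly in $\lambda$.
\begin{itemize}
\item[(a)] If $x_1\ge\dots\ge x_n$, $j\le i<n$ and $B\ge2n^2R_0$, then
$$\PP^x_\lambda(\lambda_j-\lambda^i_j\ge B)\le C(x_{i+1}/x_i)^{B/C}.$$
In particular, $D_i=O_P\big(R_0+1/\ln(x_i/x_{i+1})\big)$.
\item[(b)] For each $\varepsilon>0$,
$$\lim_{\eta\to0}\ \limsup_{r\to0}\ \sup_{\lambda_j-\lambda_{j+1}\ge\varepsilon\sigma}\PP_\lambda\big(\min(h_j,h'_j)<\eta\sigma\big)=0.$$
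\end{itemize}
\end{proposition}

\begin{proof}[Proof for $t\le q$]
The interlacing inequalities generate a partial order on the positions of the array. Consider an array with $\lambda_j-\lambda^i_j\ge B\ge2n^2R_0$. The interval $[\lambda^i_j,\lambda_j]$ contains an open interval $I$ of length $B/n^2$ in which no entry lies. Let $\mathcal S$ be the set of positions which are at least $(i,j)$ in the partial order and whose entries lie below $I$. It contains $(i,j)$ and no position of the top row.

Fix an integer $0\le\delta\le B/(2n^2)$ and add $\delta$ to the entries in $\mathcal S$. Two adjacent rows form a chain, which $\mathcal S$ meets in a segment. The entry just above this segment, if there is one, lies above $I$. So the new array interlaces. In each pair of adjacent rows at most one spacing grows and at most one shrinks. The one that shrinks keeps at least half of its length, and remains at least $R_0$.

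By Lemmas \ref{lem:mono} and \ref{lem:a}(i) and by \eqref{eq:abel}, the probability of the array is multiplied by at least $C^{-1}(x_i/x_{i+1})^\delta$. For fixed $\delta$, an array has at most $2^{n^2}$ preimages. Taking $\delta$ maximal gives (a).

For (b) take $i=n-1$ and $B=\varepsilon\sigma/2$. If $e\le B$, the same map gives $\PP_\lambda(h'_j=e)\le C\,\PP_\lambda(h'_j=e+\delta)$. Summing over $\delta$, we get $\PP_\lambda(h'_j=e)\le C/(\varepsilon\sigma)$. By reflection the same holds for $h_j$. Now sum over $e<\eta\sigma$.
\end{proof}

\begin{proof}[Proof for $t\ge q$]
Here $a$ is non-increasing, so $A$ is subadditive and $A(u)/u$ is non-increasing. Since $ha(h)$ is non-decreasing, Lemma \ref{lem:mono} gives
\begin{equation}\label{eq:two}
\prod_ja(h_j)\le\psi_{\lambda/\mu}\le\prod_j2a\big(\min(h_j,h'_j)\big).
\end{equation}
We will find the order of magnitude of $U_n(\lambda;x)=P_\lambda(x)/\prod x_i^{\lambda_i}$, which satisfies
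\begin{equation}\label{eq:rec}
U_n(\lambda;x)=\sum_{\mu\prec\lambda}\psi_{\lambda/\mu}\prod_{j<n}(x_n/x_j)^{h_j}\;U_{n-1}(\mu;x_1,\dots,x_{n-1}).
\end{equation}
For $g_1,\dots,g_{n-1}\in(0,\infty)$ and $\mathbf u=(u_{ji})_{j<i\le n}$ with entries in $(0,\infty]$, define $W_1=1$ and
$$W_n(g;\mathbf u)=m_1\cdots m_{n-1}\,W_{n-1}\big((g_j+m_{j+1})_{j<n-1};\mathbf u\big),\qquad m_j=\min(g_j,u_{jn}).$$
The function $W_n$ is non-decreasing in all its arguments and homogeneous of degree $\binom n2$. Put $G_j=\lambda_j-\lambda_{j+1}+1$, $T_{ji}=1+\lfloor1/\ln(x_j/x_i)\rfloor$, and $A(\infty)=\infty$. We claim that
\begin{equation}\label{eq:W}
U_n(\lambda;x)\asymp W_n\big((A(G_j));(A(T_{ji}))\big),
\end{equation}
with constants depending only on $n$.

Assume the claim for $n-1$. Let $L_j=\min(G_j,T_{jn})$, so that $m_j=A(L_j)$. Write the right side of \eqref{eq:W} as $m_1\cdots m_{n-1}W'$. The analogue of $G_j$ for $\mu$ is $G'_j=G_j-h_j+h_{j+1}$.

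For the upper bound, note that
$$A(G'_j)\le(A(G_j)+m_{j+1})(1+h_{j+1}/L_{j+1}),\qquad(x_n/x_j)^{h_j}\le e^{1-h_j/L_j}.$$
By homogeneity and \eqref{eq:two}, each term of \eqref{eq:rec} is at most
\begin{equation}\label{eq:term}
CW'\prod_ja\big(\min(h_j,h'_j)\big)e^{-h_j/(2L_j)}.
\end{equation}
The sum of the $j$'th factor over $h_j$ is at most $2\sum_{h\ge0}a(h)e^{-h/(2L_j)}\le Cm_j$.

For the lower bound, keep only the terms with
$$h_j<\lceil L_j/2\rceil\quad\text{and}\quad A(h_j+1)\ge\tfrac12A(\lceil L_j/2\rceil)\qquad\text{for all }j.$$
The sum of $a(h_j)$ over these $h_j$ is at least $m_j/4$. For such terms $(x_n/x_j)^{h_j}\ge e^{-1/2}$. Also $G'_j\ge\max(G_j/2,h_{j+1}+1)$, whence $A(G'_j)\ge(A(G_j)+m_{j+1})/8$. With \eqref{eq:two} this proves \eqref{eq:W}.

Replacing every $x_i$ by $\sqrt{x_i}$ at most doubles each $T_{ji}$. So by \eqref{eq:abel} and \eqref{eq:W},
$$\EE^x_\lambda\prod_{i<n}(x_i/x_{i+1})^{D_i/2}=\frac{U_n(\lambda;\sqrt x)}{U_n(\lambda;x)}\le C,$$
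and (a) follows from Markov's inequality. When all $x_i$ are equal we have $L_j=G_j$. Then \eqref{eq:W} and \eqref{eq:term} bound the probability in (b) by $CA(\lceil\eta\sigma\rceil)/A(G_j)$. Since $A(G_j)\ge\min(\varepsilon,1)\sigma a(\sigma)$, Lemma \ref{lem:a}(iii) gives (b).
\end{proof}

\subsection{The limit of the conditional law}
We do not yet know that the entries of the top row stay apart, so we have to allow them to collide.

\begin{proposition}\label{prop:kernel}
If $\lambda/\sigma\to\ell=(\ell_1\ge\dots\ge\ell_n)$, then under $\PP_\lambda$ the array divided by $\sigma$ converges weakly to a law $\Gamma_\ell$ which depends only on $\ell$ and $\omega$. The map $\ell\mapsto\Gamma_\ell$ is weakly continuous. If the $\ell_j$ are distinct, then $\Gamma_\ell$ has density proportional to $\Psi$.
\end{proposition}

\begin{proof}
We have $\lambda_{j+n-i}\le\lambda^i_j\le\lambda_j$. Call the position $(i,j)$ \emph{pinned} if $\ell_{j+n-i}=\ell_j$, and \emph{free} otherwise. A pinned entry divided by $\sigma$ tends to $\ell_j$. Its \emph{upper neighbors} $(i+1,j)$ and $(i+1,j+1)$ are pinned as well. Let $E_\eta$ be the event that every free entry is at distance at least $\eta\sigma$ from both of its upper neighbors. We claim that
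\begin{equation}\label{eq:generic}
\lim_{\eta\to0}\limsup_{r\to0}\PP_\lambda(E_\eta^c)=0.
\end{equation}
Suppose the rows above row $i$ satisfy the condition with some small $\varepsilon$ in place of $\eta$, and let $(i,j)$ be free. If both its upper neighbors are pinned, they have different limits. If one of them is free, it is at distance at least $\varepsilon\sigma$ from $\lambda^{i+2}_{j+1}$, which lies between the two. In either case $\lambda^{i+1}_j-\lambda^{i+1}_{j+1}\ge\varepsilon\sigma$. So Proposition \ref{prop:bounds}(b) applies conditionally on $\lambda^{i+1}$, and \eqref{eq:generic} follows by downward induction on $i$.

Let $\eta$ be small. On $E_\eta$, two entries in the same row or in adjacent rows are at distance at least $\eta\sigma$, unless they are pinned with the same limit. By \eqref{eq:psi} and Lemma \ref{lem:a}(ii), the weight of an array in $E_\eta$ is therefore a function of the pinned entries times $(1+o(1))\Psi'$. Here $\Psi'$ is the product of those factors of $\Psi$ which involve a free entry, with the pinned entries replaced by their limits.

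Taking Riemann sums, we see that conditionally on $E_\eta$ the free entries converge to the law $\Gamma_{\ell,\eta}$ with density proportional to $\Psi'$ on the corresponding polytope. By \eqref{eq:generic}, every subsequential limit of the unconditioned law equals $\lim_{\eta\to0}\Gamma_{\ell,\eta}$. This proves the convergence and the last claim. Since the convergence holds for every sequence $\lambda/\sigma\to\ell$, continuity follows by a diagonal argument.
\end{proof}

\subsection{Spherical functions}
We recall some known facts. For a suitable constant $K>0$, the integral over the lower rows
$$F_\nu(\ell)=K\,\Delta(\ell)^{-\theta}\int_{\ell^n=\ell}e^{\langle\nu,w\rangle}\Psi(\boldsymbol\ell)\,d\ell^1\cdots d\ell^{n-1}$$
is the multivariate Bessel function with multiplicity $\theta$ if $\kappa=0$ \cite{Am}. If $\kappa>0$, it is the type $A$ Heckman--Opdam function with multiplicity $\theta$, argument $\kappa\ell$ and spectral parameter $\nu/\kappa$ \cite{BG,Sun}. It extends to a continuous symmetric function of $\ell\in\mathbb R^n$. We have $F_0>0$, and $|F_{\ii\nu}|\le F_0$ for real $\nu$ \cite{dJ,O,Sch}.

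The inversion theorems of de Jeu \cite{dJ} and Opdam \cite{O} provide a measure $\mathfrak m$ on $\mathbb R^n$, with a polynomially bounded density, which has the following property. For every symmetric $\phi\in C_c^\infty(\mathbb R^n)$, the transform $\hat\phi$ below decreases rapidly, and
\begin{equation}\label{eq:inv}
\hat\phi(\nu)=\int_{\ell_1>\dots>\ell_n}\phi\,F_{-\ii\nu}\,\Delta^{2\theta}d\ell,\qquad\phi(\ell)=\int\hat\phi(\nu)F_{\ii\nu}(\ell)\,d\mathfrak m(\nu).
\end{equation}
The function $\rho$ in \eqref{eq:corners} is
\begin{equation}\label{eq:heat}
\rho(\ell)=\int e^{-\|\nu\|^2/2}F_{-\ii\nu}(\ell)\,d\mathfrak m(\nu).
\end{equation}
For $\kappa=0$ it is a multiple of $e^{-\|\ell\|^2/2}$, because the Dunkl transform preserves the Gaussian.

By Proposition \ref{prop:kernel} we have $\int e^{\ii\langle\nu,w\rangle}d\Gamma_\ell=F_{\ii\nu}(\ell)/F_0(\ell)$ when the $\ell_j$ are distinct. By continuity this holds for all $\ell$. Hence, uniformly for $\lambda/\sigma$ in a bounded set,
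\begin{equation}\label{eq:char}
\EE_\lambda e^{\ii\langle\nu,w\rangle/\sigma}=\frac{F_{\ii\nu}(\lambda/\sigma)}{F_0(\lambda/\sigma)}+o(1).
\end{equation}

\section{The point processes at the turning points}

We now assume (W1), (W2), and (I) or (II). Until the last step of Section \ref{sec:joint} we also assume that $x_i=\xi_{c(i)}$. We say that the types are \emph{sorted} if $c(1)\le\dots\le c(n)$.

\subsection{The locations of the turning points}
We first show that for all $i\le n$ and all $c$,
\begin{equation}\label{eq:loc}
\lambda^{i,c}_j=M_c+O_P(\sigma_c),\qquad|\lambda^{i,c}|=\sum_{m\le i,\ c(m)=c}w_m+o_P(\sigma_c),\qquad Z^{i,c}=o_P(\sigma_c).
\end{equation}
The third statement follows from the second, since $Z^{i,c}\ge0$. For the first two, consistency and (P3) allow us to assume that $i=n$ and that the types are sorted.

Put $x'_m=\xi_{c(m)}e^{-m/\sigma_{c(m)}}$. Then $\ln(x'_m/x'_{m+1})\ge1/\sigma_{c(m+1)}$, so under $\PP^{x'}$ Proposition \ref{prop:bounds}(a) gives $D_m=O_P(\sigma_{c(m+1)})$. Hence
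$$\lambda^n_m=w_m+D_m-D_{m-1}=M_{c(m)}+O_P(\sigma_{c(m)}).$$
As the density \eqref{eq:tilt} is bounded in $L^2$, the same holds under $\PP^x$. This is the first statement.

Under $\PP^x$, if $c(m)<c(m+1)$, then Proposition \ref{prop:bounds}(a) and (W2) give $D_m=o_P(\sigma_{c(m+1)})$. The error in the second statement is the difference of the values of $D$ at the two ends of the block of type $c$, so it is $o_P(\sigma_c)$.

We will use the following consequence of \eqref{eq:sep} and Lemma \ref{lem:a}(i). Fix $B$, and consider arrays in which every entry of type $c$ is within $B\sigma_c$ of $M_c$, for all $c$.
\begin{itemize}
\item[($*$)] For small $r$, the interlacing inequalities between entries of different types hold automatically. Each factor of \eqref{eq:psi} coming from entries of types $c<c'$ equals $(1+o(1))\,a(M_c-M_{c'})$, uniformly over these arrays.
\end{itemize}

\subsection{The law of one slice}

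\begin{proposition}\label{prop:row}
The vectors $(\lambda^{n,c}-M_c)/\sigma_c$, $1\le c\le l$, converge jointly to independent vectors. The $c$'th limit has density $F_0\,\rho\,\Delta^{2\theta}$, taken in $n_c$ variables with parameters $\theta,\kappa_c$.
\end{proposition}

\begin{proof}
By (P3) we may sort the types. Then the rows $X^{c,1}\prec\dots\prec X^{c,n_c}$ lie on consecutive slices and form a triangle. Condition on all entries except those of the rows $X^{c,m}$ with $m<n_c$. The factor $\prod x_i^{w_i}$ is then constant. The event on which ($*$) applies is determined by the conditioning, and by \eqref{eq:loc} it is likely when $B$ is large. On this event the conditional law of the triangles is $(1+o(1))\prod_c\PP_{X^{c,n_c}}$.

By \eqref{eq:loc}, the vectors $(X^{c,n_c}-M_c)/\sigma_c$ are tight, and differ by $o_P(1)$ from those in the statement. Let $\mathcal M$ be a subsequential limit of their joint law. Again by \eqref{eq:loc}, the rescaled increments of the row sums of the triangles are $\hat w_i+o_P(1)$, so they converge to independent standard normal variables. The laws $\PP_\lambda$ are translation covariant, so \eqref{eq:char} gives
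$$\int\prod_c\frac{F_{\ii\nu^c}(\ell^c)}{F_0(\ell^c)}\,d\mathcal M=\prod_ce^{-\|\nu^c\|^2/2},\qquad\nu^c\in\mathbb R^{n_c}.$$
Integrate this against $\prod_c\hat\phi_c(\nu^c)\,d\mathfrak m(\nu^c)$. By \eqref{eq:inv}, \eqref{eq:heat} and Fubini's theorem,
$$\int\prod_c\frac{\phi_c(\ell^c)}{F_0(\ell^c)}\,d\mathcal M=\prod_c\int\phi_c\,\rho\,\Delta^{2\theta}d\ell$$
for all symmetric $\phi_c\in C_c^\infty$. This determines $\mathcal M$.
\end{proof}

Choosing a top row $\ell$ with density $F_0\rho\Delta^{2\theta}$, and then the other rows from $\Gamma_\ell$, gives \eqref{eq:corners} with $b=0$. So for a single type, Propositions \ref{prop:kernel} and \ref{prop:row} show that the rescaled array converges weakly to $\mathcal C^{\theta,\kappa}_0$. In particular these laws are well defined and consistent in $n$, and under them the $w_i$ are independent standard normal variables.

\subsection{The joint law of the slices}\label{sec:joint}
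We pass to total variation by conditioning on a higher row. Let $N=n+l$, and extend \eqref{eq:law} by $x_{n+c}=\xi_c$ and $c(n+c)=c$. The array is determined by $\lambda^N$, the rows $X=(X^{c,m})_{m\le n_c}$, and the displacements $Z=(Z^{i,c})_{i\le N}$. Put $\ell^c=(\lambda^{N,c}-M_c)/\sigma_c$, a vector with $n_c+1$ entries.

Let $\mathbf P$ be the law of $(\lambda^N,\hat X,Z)$. Define a second law $\mathbf Q$ as follows. The row $\lambda^N$ has the same distribution as under $\mathbf P$. Given $\lambda^N$, the $\hat X^c$ and the entries of the $Z^{i,c}$ are independent, the former distributed as the lower rows under $\Gamma_{\ell^c}$ and the latter according to $\NB(z_{c,c(i)})$. Under either law, $X^c=\lfloor M_c+\sigma_c\hat X^c\rfloor$.

By \eqref{eq:loc} and Lemma \ref{lem:a}(iv), we can choose $\varepsilon_r\to0$ so that, under both laws, all entries of all $Z^{i,c}$ are at most $\varepsilon_r\sigma_c$ with probability tending to $1$. Let $\mathcal E_\eta$ be the event that these bounds hold and that, for each $c$,
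\begin{itemize}
\item the entries of $\lambda^{N,c}$ and $X^c$ are within $\sigma_c/\eta$ of $M_c$;
\item the entries of $\lambda^{N,c}$ are at least $2\eta\sigma_c$ apart;
\item the entries of each row of $X^c$ are at least $\eta\sigma_c$ apart.
\end{itemize}
By Proposition \ref{prop:row}, applied to every slice, and Proposition \ref{prop:kernel},
\begin{equation}\label{eq:bad}
\lim_{\eta\to0}\limsup_{r\to0}\big(\mathbf P(\mathcal E_\eta^c)+\mathbf Q(\mathcal E_\eta^c)\big)=0.
\end{equation}

We compute the weight in (P1) on $\mathcal E_\eta$, with $\eta$ fixed. First,
$$\prod_ix_i^{w_i}=\prod_c\xi_c^{|\lambda^{N,c}|}\prod_i\prod_{c\ne c(i)}z_{c,c(i)}^{|Z^{i,c}|}.$$
By ($*$), the factors of $\psi$ which mix types contribute a constant times $1+o(1)$. For $c\ne c(i)$, the blocks $\lambda^{i,c}$ and $\lambda^{i-1,c}$ differ by $o(\sigma_c)$ and interlace automatically. Their factors in \eqref{eq:psi} give $(1+o(1))\prod_ja(Z^{i,c}_j)$, since by Lemma \ref{lem:a}(i) all the others cancel in pairs. Thus, up to a factor depending only on $\lambda^N$, the weight is $1+o(1)$ times the $\mathbf Q$-probability of $Z$ times
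$$J_r=\prod_c\prod_{m=2}^{n_c+1}\Big(\frac{\omega_c(1)}{a(\sigma_c)}\Big)^{m-1}\psi_{\lambda^{i_m,c}/\lambda^{i_m-1,c}}.$$
Here $\omega_c$ corresponds to $\kappa_c$, and $J_r=0$ unless these pairs of blocks interlace.

Note that $\lambda^{i_m-1,c}=X^{c,m-1}+o(\sigma_c)$, and that $\lambda^{i_m,c}=\lambda^{N,c}+o(\sigma_c)$ for $m=n_c+1$. Let $J=\prod_c\Psi(\hat X^c,\ell^c)$, extended by zero to arrays which do not interlace. By Lemma \ref{lem:a}(ii), $J_r-J\to0$ uniformly on the part of $\mathcal E_\eta$ where each entry of $\hat X$ is at distance at least $\eta'$ from its upper neighbors, for any fixed $\eta'>0$.

To control the remaining part, observe that on $\mathcal E_\eta$
$$J_r\le C_\eta\prod\Big(1+\frac{a(h)+a(h')}{a(\sigma_c)}\Big).$$
The product runs over the entries of the blocks $\lambda^{i_m-1,c}$, and $h,h'$ are the two spacings of the entry. This bound holds because $h+h'\ge\eta\sigma_c$, so at most one of the two is small. Sum successively over $X^{c,1},X^{c,2},\dots$. By Lemma \ref{lem:a}(ii) and (iii), each entry contributes $O(\sigma_c)$. An entry confined to distance $2\eta'\sigma_c$ from an upper neighbor contributes a multiple of $\sigma_c$ whose upper limit vanishes as $\eta'\to0$. The analogous bounds hold for $J$, since $\omega$ is integrable at $0$. Therefore
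$$\sup_{\lambda^N,Z}\int_{\mathcal E_\eta}|J_r-J|\,d\hat X\to0.$$

For the $\lambda^N$ and $Z$ allowed by $\mathcal E_\eta$, the integral of $J$ over $\mathcal E_\eta$ is bounded below. To see this, place each entry near the midpoint of its upper neighbors. So $\mathbf P$ and $\mathbf Q$, conditioned on $\lambda^N$ and $\mathcal E_\eta$, are uniformly $o(1)$ apart in total variation. They give $\lambda^N$ the same law, so \eqref{eq:bad} yields $\|\mathbf P-\mathbf Q\|_{TV}\to0$.

By Scheff\'e's lemma, the law of the lower rows under $\Gamma_\ell$ is continuous in total variation at every $\ell$ with distinct entries. By Proposition \ref{prop:row} and Skorokhod's representation, the $\mathbf Q$-law of $\hat X$ therefore converges in total variation. By consistency the limit is $\bigotimes_c\mathcal C^{\theta,\kappa_c}_0$. We now discard the slices above the $n$'th.

It remains to remove the assumption $x_i=\xi_{c(i)}$. By what we have proved and Lemma \ref{lem:a}(iv), each $Z^{i,c}$ is $o_P(\min(\sigma_c,\sigma_{c(i)}))$. So $\hat w_{i_m}$ equals the $m$'th row sum increment of $\hat X^c$ up to $o_P(1)$. The density \eqref{eq:tilt} with $b'=0$ is uniformly integrable. Hence it converges in $L^1$, on a coupling with the limit, to the density of $\bigotimes_c\mathcal C^{\theta,\kappa_c}_{b^c}$ with respect to $\bigotimes_c\mathcal C^{\theta,\kappa_c}_0$. We have proved the following.

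\begin{theorem}\label{thm:main}
Consider the first $n$ slices from the boundary of a plane partition distributed according to \eqref{eq:model}. Assume that the weights satisfy (W1) and (W2), and that $q,t$ are in regime (I) or (II). Then the total variation distance between the law of $\big((\hat X^c)_c,(Z^{i,c}_j)_{i,c,j}\big)$ and the product measure
$$\bigotimes_{c=1}^l\mathcal C^{\theta,\kappa_c}_{b^c}\ \otimes\ \bigotimes_{i\le n}\ \bigotimes_{c\ne c(i)}\ \bigotimes_j\NB(z_{c,c(i)})$$
tends to $0$. With drift $b^c$, the process at the $c$'th turning point is the GUE-corners process if $\kappa_c=\infty$ or $\theta=1$, the Gaussian $\beta$-corners process with $\beta=2\theta$ if $\kappa_c=0$, and the Heckman--Opdam process \eqref{eq:corners} otherwise.
\end{theorem}

\subsection{Periodic weights}\label{sec:per}
The weights of \cite{M} are built from a $k$-periodic positive sequence $\alpha_m$ with $\alpha_0\cdots\alpha_{k-1}=1$. With $\gamma=\prod_{0\le m<k}\min(\alpha_m,1)$, they are
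\begin{equation}\label{eq:per}
v_m=e^{-r}\alpha_m\quad(m\ne0),\qquad v_0=e^{-r}\alpha_0\gamma,\qquad rd\to V\in(0,\infty),
\end{equation}
with $d\bmod k$ fixed. Let $\beta_i=\alpha_{d-1}\cdots\alpha_{d-i}$, with $\beta_0=1$, and let $\tilde\beta_1<\dots<\tilde\beta_l$ be the values of this periodic sequence. After rescaling $x$ and $y$,
\begin{equation}\label{eq:xy}
x_i=e^{-r(d-i+1)}/\beta_{i-1},\qquad y_j=\gamma\beta_{d+j}e^{-rj}.
\end{equation}
Take $n\ge k$, define $c(i)$ by $\beta_{i-1}=\tilde\beta_{c(i)}$, and put $\xi_c=e^{-rd}/\tilde\beta_c$. Then $x_i=e^{r(i-1)}\xi_{c(i)}$. A ratio of two $\beta$'s is a product of fewer than $k$ consecutive $\alpha$'s, so it is at least $\gamma$. Hence $\xi_cy_*\le e^{-rd}$.

Put $u_{c,i}=\gamma\beta_ie^{-V}/\tilde\beta_c$. Since $\vartheta_1=\vartheta$ and $0<\vartheta_p\le p\vartheta$, summing the geometric series over $j$ in \eqref{eq:cum} gives, for arbitrary $q,t$,
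$$M_c\sim\frac1{kr}\sum_{i=1}^k\sum_{p\ge1}\frac{\vartheta_p}{p}u_{c,i}^p,\qquad\sigma_c^2\sim\frac1{kr}\sum_{i=1}^k\sum_{p\ge1}\vartheta_pu_{c,i}^p\asymp\frac\vartheta r.$$
So (W1) and (W2) hold, with $b=0$, whenever $r\ll\vartheta\ll1/r$.

\begin{remark}
For $q=t$ we have $\vartheta_p=1$, and $rM_c-V/2$ tends to the height $\chi_c$ of the $c$'th turning point found in \cite{M}. Theorem \ref{thm:main} shows that the $l$ turning points are asymptotically independent. It also shows that the several GUE-corners processes seen in \cite{M} at one turning point are a single process, shifted by sums of independent geometric variables.
\end{remark}

\begin{remark}
Let $t=q^\theta$ with $\theta\ne1$ fixed. The limit is the Gaussian $\beta$-corners process if $(1-q)/\sqrt r\to0$, the Heckman--Opdam process if this ratio has a finite positive limit, and the GUE-corners process if it tends to infinity.
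\end{remark}

\subsection{Aperiodic weights and frozen patterns}
In \eqref{eq:xy} we may take any sequence $\beta_i$ bounded away from $0$ and $\infty$, with $\gamma=\inf\beta/\sup\beta$. For $\vartheta\asymp1$ we again have $\sigma_c^2\asymp1/r$, and (W1) and (W2) hold for every $n$. So there is one turning point for each value taken by the sequence, and there may be infinitely many.

Consider a height between $M_{c+1}$ and $M_c$, at a distance much larger than $\sigma_c$ from both. By \eqref{eq:loc}, with probability tending to $1$, the number of entries above this height increases from slice $i-1$ to slice $i$ exactly when $c(i)\le c$. This determines which of the two non-horizontal lozenges lies between these slices. Taking $\beta$ to be two-valued, we obtain any prescribed word in the two lozenges as the frozen pattern at the boundary. This includes patterns of irrational slope.

\section{The threshold for the GUE-corners process}

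We keep the weights \eqref{eq:per}, and let $(q,t)\in[0,1)^2$ depend on $r$ arbitrarily. Say that \emph{the GUE-corners limit holds} if, for every $n$, each $\hat X^c$ converges weakly to the GUE-corners process and each $Z^{i,c}$ is $o_P(\sigma_c)$. Write $\sigma=\sigma_1$, and recall that all the $\sigma_c$ are comparable to $\sqrt{\vartheta/r}$.

\subsection{Sufficiency}
Suppose $\min(|\vartheta-1|,R/\sigma)\to0$. Every subsequence has a further subsequence which is in regime (I) with $\theta=1$, or in regime (II). In both cases $r\ll\vartheta\ll1/r$; in regime (II) this follows from $R\ge\max(1,\vartheta/2)$. So Theorem \ref{thm:main} applies and gives the GUE-corners limit.

\subsection{Reduction to two slices}
Conversely, suppose that the GUE-corners limit holds. Since $M_c\le\sigma_c^2$ by \eqref{eq:cum}, the entries of $\hat X^c$ are at least $-\sigma_c$. So $\sigma\to\infty$, and (W1) and \eqref{eq:clt} hold.

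The variable $\hat w_{k+1}$ has a standard normal limit, and $x_{k+1}=e^{rk}\xi_{c(1)}$. If $rk\sigma_{c(1)}\ge b>0$ along a subsequence, then by (P2) and \eqref{eq:clt} it would stochastically dominate a variable whose limit is normal with mean $b$ and variance $1$. Hence $r\sigma\to0$. By \eqref{eq:tilt} we may now assume $x_i=\xi_{c(i)}$.

Let $i_1<i_2=n$ be the first two indices of type $1$. After rescaling, $\lambda^{n,1}$ and $(w_{i_1},w_{i_2})$ converge to the eigenvalues and the diagonal of a $2\times2$ GUE matrix. Use (P3) to move $i_1$ and $i_2$ to the front. In the new array $\lambda^2_j\le\lambda^n_j$ for $j=1,2$, and the two differences add up to $|\lambda^{n,1}|-w_1-w_2=o_P(\sigma)$. So its first two rows converge to those of the GUE-corners process.

Put $G=\lambda^2_1-\lambda^2_2$ and $h=\lambda^2_1-\lambda^1_1$. Then $G/\sigma$ and $h/G$ converge to independent variables. The first has a positive density on $(0,\infty)$, and the second is uniform on $[0,1]$. On the other hand, by (P1),
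\begin{equation}\label{eq:rank1}
\PP(h\mid G)\propto a(h)a(G-h),\qquad0\le h\le G.
\end{equation}

\subsection{The three obstructions}
Suppose that along a subsequence $\sigma\le CR$ and $\vartheta\to\theta\in[0,\infty]$ with $\theta\ne1$. We show that this contradicts the uniformity of $h/G$.

If $0<\theta<\infty$, then $R\asymp1/(1-q)$, so we may assume $\sigma(1-q)\to\kappa<\infty$. By Proposition \ref{prop:kernel}, when $G/\sigma\to g$ the conditional law of $h/\sigma$ converges to the one with density proportional to $\omega(u)\omega(g-u)$. This density is not constant.

If $\theta=0$, then $t\ge q$ eventually, and $\sigma(1-t)\le C$. Let $\sigma\le G\le2\sigma$ and $u=\lceil\eta\sigma\rceil$, with $\eta<1$. By \eqref{eq:two} for $n=2$, and by \eqref{eq:A},
$$\PP(h<u\mid G)\ge\frac{A(u)}{4A(G)}\ge\frac{\tilde A(u)}{C\tilde A(G)}.$$
Moreover $\tilde A(h+1)/\tilde A(h)=(1-tq^h)/(1-q^h)\le1+\vartheta/h$, so $\tilde A(u)/\tilde A(G)\to1$. As $C$ does not depend on $\eta$, the limit of $h/G$ has an atom at $0$.

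If $\theta=\infty$, then $q\to1$ and $R\asymp\ln\vartheta/(1-q)$. Choose $\varepsilon>0$ so that $q^G\ge\vartheta^{-1/2}$ for $\varepsilon\sigma\le G\le2\varepsilon\sigma$. We have
$$\frac{a(h+1)}{a(h)}=1+e(h),\qquad e(h)=\frac{\vartheta-1}{1+q^{-1}+\dots+q^{-h}},$$
and $(h+1)e(h)$ is non-increasing. So for $h+1\le G/3$ we have $e(G-h-1)\le e(h)/2$ and $e(h)\ge(\vartheta-1)/(G\sqrt\vartheta)$. By \eqref{eq:rank1}, for these $h$,
$$\frac{\PP(h+1\mid G)}{\PP(h\mid G)}\ge\frac{1+e(h)}{1+e(h)/2}\ge1+\frac13\min\Big(1,\frac{\vartheta-1}{G\sqrt\vartheta}\Big).$$
Thus increasing any $h\le G/7$ by $\lfloor G/7\rfloor$ multiplies its probability by a factor which tends to infinity. Hence $\PP(h\le G/7\mid G)\to0$.

In all three cases we have a contradiction, which proves the following.

\begin{theorem}\label{thm:iff}
Consider the measure \eqref{eq:model} with the periodic weights \eqref{eq:per}, and let $(q,t)\in[0,1)^2$ depend on $r$ in any way. The GUE-corners limit holds if and only if
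$$\min\Big(|\vartheta-1|,\ \sqrt{\frac r\vartheta}\,\Big(\frac1{1-t}+\frac{\ln(2+\vartheta)}{1-q}\Big)\Big)\to0,\qquad\vartheta=\frac{1-t}{1-q}.$$
In that case it holds jointly at all turning points and in total variation, as in Theorem \ref{thm:main}.
\end{theorem}

\begin{remark}
For Hall--Littlewood weights ($q=0$) the condition is $1-t\gg r^{1/3}$. For $q$-Whittaker weights ($t=0$) it is $1-q\gg r\ln^2(1/r)$. For $t=q^\theta$ with $\theta\ne1$ fixed it is $1-q\gg r^{1/2}$.
\end{remark}

\begin{remark}
When $\vartheta$ stays bounded away from $0$ and $\infty$, which is exactly when the $M_c$ are of order $1/r$, Theorem \ref{thm:main} describes every subsequential limit. When $\vartheta$ tends to $0$ or $\infty$ and the condition of Theorem \ref{thm:iff} fails, we have only shown that the GUE-corners limit fails, and we have not identified what replaces it. For $t=0$, related Whittaker and Gaussian limits are studied in \cite{BC,BCF}.
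\end{remark}

\end{document}
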